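\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Uniform extremes of $q$-Ornstein--Uhlenbeck processes]
{Extremes of $q$-Ornstein--Uhlenbeck processes: exact constants and uniformity in $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy

\begin{abstract}
We determine the asymptotic excursion probability of the $q$-Ornstein--Uhlenbeck
process uniformly in $q\in(-1,1)$ and in the length of the time interval, assuming
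only that the marginal probability of passing the level tends to zero. For fixed $q$
and a fixed interval, Wang found the asymptotics up to a Pickands constant; we show
that this constant is $\pi/2$. As $|q|\to1$, a single formula connects his result to
Pickands' Gaussian one. We also find all limits of the minimum process of $n$
independent copies when $q$ depends arbitrarily on $n$. For $q\ge0$ there is a phase
transition at $(1-q)\log n=\pi^2/2$, between min-stable limits driven by Meixner
processes and Wang's semi-min-stable process.
\end{abstract}
\maketitle

\section{Introduction}

The $q$-Ornstein--Uhlenbeck process $X=X^{(q)}$, $q\in(-1,1)$, is a stationary Markov
process on $[b_q^-,b_q^+]$, where $b_q^\pm=\pm2/\sqrt{1-q}$. It comes from
non-commutative probability \cite{BKS}, and also from the study of processes with
linear regressions and quadratic conditional variances \cite{BWe}. It is bounded and
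has jumps, yet it converges to the Gaussian Ornstein--Uhlenbeck process as
$q\uparrow1$. Wang \cite{Wang} studied its extremes for fixed $q$, and obtained
answers quite unlike the Gaussian ones. Here we treat the same two problems with no
restriction on how $q$, the level and the time horizon vary together.

\subsection{Review of earlier results}
By symmetry it is enough to consider low values.
\medskip

\noindent(i) \emph{Asymptotic excursion probability.}
For the Gaussian process $G$ with covariance $e^{-|t|}$, Pickands' theorem
\cite{Pickands} reads
\begin{equation}\label{eq:Pickands}
\P\Big(\inf_{t\in[0,L]}G_t<-u\Big)\sim Lu^2\,\P(G_0<-u),\qquad u\to\infty .
\end{equation}
For fixed $q$ and $L$, it is shown in \cite[Theorem 4.2]{Wang} that
\begin{equation}\label{eq:Wang}
\P\Big(\inf_{t\in[0,L]}X_t<b_q^-+\frac{\epsilon^2}{\sqrt{1-q}}\Big)
\sim\frac{(q)_\infty^3}{\pi}\,H_{\rm W}\,L\epsilon^2,\qquad\epsilon\downarrow0,
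\end{equation}
where $(q)_\infty=\prod_{k\ge1}(1-q^k)$. The Pickands constant $H_{\rm W}$ is defined
there as a limit involving the boundary tangent process of \cite{BWa}. It is shown to
be positive and finite, but is not evaluated.
\medskip

\noindent(ii) \emph{Minimum process.}
The rescaled minimum of $n$ independent copies of $G$ converges to a min-stable
process, as proved by Brown and Resnick \cite{BR}. For copies of $X$ with $q$ fixed,
the limit is semi-min-stable in the sense of \cite{Penrose}, but not min-stable
\cite[Theorem 5.2]{Wang}.
\medskip

We know of no later improvement of either theorem of \cite{Wang}. Two other
developments are relevant. First, Kyprianou and O'Connell \cite[Corollary 1]{KO}
computed the transition density of the modulus of the three-dimensional Cauchy
process, and their formula identifies the tangent process of \cite{BWa} as the square
of this modulus. Second, Brown--Resnick processes driven by L\'evy processes, possibly
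with birth and killing, are studied in \cite{EK}, and their Pickands constants are
related to ladder exponents in \cite{EI,DEH}.

\subsection{Overview of main results}
Write $X_t=b_q^-\cos\Theta_t$ with $\Theta_t\in[0,\pi]$. We describe a level by its
angle $\theta$, or equivalently by $p:=\P(\Theta_0<\theta)$, and we study
\[
\Lambda(L):=-\log\P\Big(\inf_{t\in[0,L]}X_t\ge b_q^-\cos\theta\Big).
\]
The excursion probability is $1-e^{-\Lambda(L)}$. Throughout,
\[
\lambda:=1-|q|,\qquad m:=1\ \text{ if }q\ge0,\qquad m:=2\ \text{ if }q<0 .
\]
Let $\mathbf C$ be the Cauchy process in $\R^3$ with characteristic exponent $|k|$,
and let $\tau_B$ be its entrance time into the open unit ball. Set
\begin{align}
\cC(s)&:=\frac{3s}{4\pi}\int_{\R^3}\E_xe^{-s\tau_B}\,dx\quad(s>0),\qquad
\cC(0):=\frac{3\pi}4,\label{eq:C}\\
\cM(a)&:=\exp\Big\{\frac1\pi\int_\R\log\log\frac{\cosh av}{\cos a}\,
\frac{dv}{1+v^2}\Big\}\quad(0<a<\pi/2).\label{eq:M}
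\end{align}
Thus $\cC(s)$ is the $s$-capacity of the ball divided by its volume.
Theorem~\ref{thm:formula} states that, as $p\to0$,
\begin{equation}\label{eq:main}
\Lambda(L)\sim LpR,\quad\text{where}\quad R:=\frac{\cC(\theta K)}\theta,\quad
K:=\frac2{m\lambda}\,\cM\Big(\frac\pi2-\max\{m\theta,\lambda\}\Big),
\end{equation}
\emph{uniformly in $q\in(-1,1)$ and $L\ge L_0$}, for any $L_0>0$. For fixed $q$ this
gives \eqref{eq:Wang} with
\[
H_{\rm W}=\pi/2 .
\]
For $q\ge0$ and a level $-u$ with $1\ll u\ll(1-q)^{-1/2}$ it gives $R\sim u^2$, as in
\eqref{eq:Pickands}. Theorem~\ref{thm:excursion} covers short intervals too: it is
uniform in all $L\ge0$.

Three regimes lie behind \eqref{eq:main}. Very near the boundary, the tangent process
is the Cauchy process $\mathbf C$, possibly killed. Farther out, it stays motionless
until it is killed. In the interior it is a Meixner process, which degenerates to a
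Brownian motion with drift. The Pickands constant is explicit in all cases except that
of the killed Cauchy process, where it is $\cC(\gamma)$ with $0<\gamma<\infty$; we have
no closed form for this capacity.

Theorem~\ref{thm:BR} is the functional limit theorem for the minimum process in each
regime. It accounts for every sequence $q=q_n$. By Corollary~\ref{cor:phase}, the limit
of \cite{Wang} persists when $m^2\lambda\log n$ stays above $\pi^2/2$, and a
one-parameter family of min-stable limits appears below this value.

The proofs do not estimate the transition density. Instead we use the exponential
martingales of $X$, whose conditional first and second moments are given exactly by the
Askey--Wilson integral. All asymptotics then reduce to those of one Lambert series.
To pass to long intervals we combine Pickands' double sum with the spectral argument of
Aldous and Brown \cite{AB}.

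Section~\ref{sec:prelim} introduces the martingales, the regimes and the tangent
processes. Section~\ref{sec:tangent} proves convergence to the tangent processes,
along with two uniform estimates. Excursion probabilities are treated in
Section~\ref{sec:excursion} and minimum processes in Section~\ref{sec:min}.

\section{Preliminaries on related Markov processes}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line, and
$A\asymp B$ means $cB\le A\le CB$. In Section~\ref{sec:qOU} the implied constants are
absolute.

\subsection{The process and its exponential martingales}\label{sec:qOU}
Put $(w)_\infty:=\prod_{k\ge0}(1-wq^k)$. The following facts can be found in
\cite{BKS,Sz}. The process $\Theta$ is a reversible Feller process with c\`adl\`ag
paths. Its stationary density, and its transition density from $\phi'$ to $\phi$, are
\[
f(\phi)=\frac{(q)_\infty}{2\pi}\big|(e^{2i\phi})_\infty\big|^2
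\quad\text{and}\quad
\frac{(e^{-2t})_\infty\,f(\phi)}
{|(e^{-t+i(\phi+\phi')})_\infty(e^{-t+i(\phi-\phi')})_\infty|^2}.
\]
We write $F$ for the distribution function of $f$, so that $p=F(\theta)$, and $P_t$ for
the semigroup. The $q$-Hermite polynomials $1,X,X^2-1,\dots$ are a complete orthogonal
system of eigenfunctions of $P_t$, with eigenvalues $1,e^{-t},e^{-2t},\dots$. Also
$\E X_0^4=2+q$. In particular
$\E_x(X_t-x)^2=1-e^{-2t}+x^2(1-e^{-t})^2$, and one obtains
\begin{equation}\label{eq:moments}
\E_\phi(\cos\Theta_t-\cos\phi)^2\le t+t^2,\qquad \E\cos^2(m\Theta_0)\le\lambda .
\end{equation}

For $0\le z<1$ let $h_z(\phi):=|(ze^{i\phi})_\infty|^{-2}$. This is the generating
function of the $q$-Hermite polynomials. The Askey--Wilson integral \cite{AW} states
that, for $|a_1|,\dots,|a_4|<1$,
\[
\int_0^\pi\frac{f(\phi)\,d\phi}{\prod_{j=1}^4(a_je^{i\phi})_\infty(a_je^{-i\phi})_\infty}
=\frac{(a_1a_2a_3a_4)_\infty}{\prod_{j<k}(a_ja_k)_\infty}.
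\]
With the parameters $e^{-t\pm i\phi'},z,z'$ it gives
\[
P_th_z=h_{ze^{-t}},\qquad
P_t(h_zh_{z'})=\frac{(zz'e^{-2t})_\infty}{(zz')_\infty}\,P_th_z\,P_th_{z'} .
\]
Introduce the Lambert series
\[
g(w)=g_q(w):=-w\frac d{dw}\log(w)_\infty=\sum_{k\ge0}\frac{wq^k}{1-wq^k},
\]
which equals $\sum_{j\ge1}w^j/(1-q^j)$ for $|w|<1$. Then
\begin{gather}
\frac{P_th_z(\phi)}{h_z(\phi)}
=\exp\Big\{-2\int_0^t\Re g(ze^{-v+i\phi})\,dv\Big\},\label{eq:first}\\
\frac{P_t(h_zh_{z'})}{P_th_z\,P_th_{z'}}
=\exp\Big\{2\int_0^tg(zz'e^{-2v})\,dv\Big\},\label{eq:second}\\
(\log h_z)'(\phi)=-2\Im g(ze^{i\phi}),\qquad
(\log f)'(\phi)=4\Im g(e^{2i\phi}).\label{eq:slopes}
\end{gather}

\begin{Lem}\label{lem:g}
Let $q\in(-1,1)$, $|w|\le1$ and $w^m\ne1$.
\begin{enumerate}
\item[(a)] $\displaystyle g(w)=-\frac{\log(1-w^m)}{m\lambda}+O\Big(\frac1{|1-w^m|}\Big)$.
\item[(b)] If $|1-w|\le1/2$, then
$\displaystyle g(w)=\frac1{1-w}+\frac1{m\lambda}\log\frac1{\lambda+|1-w|}
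+O\Big(\frac1\lambda\Big)$.
\item[(c)] If $0<\arg w<\pi/m$, then
$\displaystyle\Im g(w)\ge\max\Big\{0,\ \frac{\Im w}{|1-w|^2}-1\Big\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
By the triangle inequality,
\begin{equation}\label{eq:triangle}
3|1-sw|\ge|1-w|+1-s,\qquad 0\le s\le1,\ |w|\le1 .
\end{equation}

(a) For $0\le Q<1$, the quantity $(1-Q)g_Q(w)$ is a Riemann sum, with nodes $Q^k$ and
mesh $1-Q$, for $\int_0^1w(1-sw)^{-1}ds=-\log(1-w)$. Hence
\[
\Big|g_Q(w)+\frac{\log(1-w)}{1-Q}\Big|\le\int_0^1\frac{ds}{|1-sw|^2}\le\frac9{|1-w|}.
\]
This settles the case $q\ge0$. For $q<0$, apply it to both terms of
$g_q(w)=g_{q^2}(w)+g_{q^2}(qw)$. By \eqref{eq:triangle} we have $|1-qw|\ge|1+w|/3$ and
$|\log(1-qw)-\log(1+w)|\le3\lambda/|1+w|$. Since $(1-q^2)^{-1}=(2\lambda)^{-1}+O(1)$, the
claim follows.

(b) Splitting off the first $m$ terms gives $g(w)=(1-w)^{-1}+O(1)+g(w')$ with
$w'=|q|^mw$. By \eqref{eq:triangle}, $|1-w'^m|\asymp\lambda+|1-w|$. Now apply (a) to
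$w'$.

(c) Let $\phi=\arg w$ and $\iota(s):=s\sin\phi/(1-2s\cos\phi+s^2)$. Then
$\Im g(w)=\sum_k\iota(|w|q^k)$, and the term $k=0$ is $\Im w/|1-w|^2$. If $q\ge0$, all
terms are nonnegative. If $q<0$, then $\cos\phi>0$, so for $0\le s\le1$
\[
\iota(s)\ge\frac{s\sin\phi}{1+s^2}\ge\frac{|q|s\sin\phi}{1+q^2s^2}\ge-\iota(qs).
\]
Thus the terms $k=2j$ and $k=2j+1$ have a nonnegative sum, and the term $k=1$ is at
least $-1$.
\end{proof}

By (c) and \eqref{eq:slopes}, $h_z$ is nonincreasing on $[0,\pi/m]$ and $f$ is
nondecreasing on $[0,\pi/(2m)]$. By (a),
\begin{equation}\label{eq:logf}
(\log f)'(\phi)=\frac4{m\lambda}\Big(\frac\pi2-m\phi\Big)
+O\Big(\frac1{\sin m\phi}\Big),\qquad0<\phi<\frac\pi m .
\end{equation}

\subsection{The three regimes}
Consider a sequence $(q,p)=(q_n,p_n)$ with $p\to0$. We usually suppress the index $n$.
From now on constants may depend on the sequence, and estimates are meant for large $n$.
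Put
\[
\alpha:=\frac\pi2-m\theta,\qquad
\kappa:=\frac2{m\lambda}\log\frac1{\max\{\theta,\lambda\}}.
\]
The regimes and their rates $r$ are as follows.
\[
\begin{array}{lll}
\text{(I)}&\theta\to0,\quad\theta\kappa\to\gamma\in[0,\infty);&r:=1/\theta.\\[2pt]
\text{(II)}&\theta\to0,\quad\theta\kappa\to\infty;&r:=\kappa.\\[2pt]
\text{(III)}&\lambda\to0,\quad\alpha\to a\in[0,\pi/2),\quad
\alpha/\sqrt\lambda\to+\infty;\quad&r:=4\alpha^2/(m\lambda).
\end{array}
\]
In each regime $r\to\infty$. When $\theta\to0$, we have $\lambda\kappa\to\infty$ along
subsequences with $\lambda\to0$, while $\kappa$ is bounded along subsequences with
$\inf\lambda>0$. Therefore
\begin{equation}\label{eq:scales}
\frac1\lambda=o(r)\ \text{ in (I)},\qquad
\lambda\to0\ \text{ and }\ \frac1\lambda+\frac1\theta=o(r)\ \text{ in (II)}.
\end{equation}

\begin{Lem}\label{lem:regimes}
Every sequence with $p\to0$ has a subsequence in one of the three regimes.
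\end{Lem}

\begin{proof}
This is clear if $\liminf\theta=0$. Suppose that $\theta\ge c$. Since $F(c)$ is a positive
continuous function of $q\in(-1,1)$, we get $\lambda\to0$. By \eqref{eq:moments},
Chebyshev's inequality and the symmetry $f(\phi)=f(\pi-\phi)$, the interval
$|\phi-\pi/(2m)|\le3\sqrt\lambda$ has probability at least $1/4$. For fixed $A\ge3$,
\eqref{eq:logf} shows that $\log f$ has bounded oscillation on
$|\phi-\pi/(2m)|\le A\sqrt\lambda$. Hence, with constants depending on $A$,
\begin{equation}\label{eq:mode}
f(\phi)\asymp\lambda^{-1/2}\qquad\text{for }|\phi-\pi/(2m)|\le A\sqrt\lambda .
\end{equation}
So $F(\pi/(2m)-A\sqrt\lambda)$ is bounded away from zero for every $A$. As $p\to0$, this
forces $\alpha/\sqrt\lambda\to+\infty$, and a subsequence is in (III).
\end{proof}

\subsection{Tangent processes}\label{sec:Z}
To each regime we attach a Markov process $Z$, started at $y>0$, and a killing rate
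$\gamma$.
\begin{enumerate}
\item[(I)] $Z_t=|\mathbf C_t|^3$, and $\gamma$ is as above.
\item[(II)] $Z_t=y$, and $\gamma:=1$.
\item[(III)] $Z_t=ye^{\xi_t}$, and $\gamma:=0$. Here $\xi$ is the L\'evy process with
\[
\E e^{-\sigma\xi_t}=e^{-t\Phi(\sigma)},\qquad
\Phi(\sigma):=\frac1{2a^2}\log\frac{\cos((1-2\sigma)a)}{\cos a},\qquad0\le\Re\sigma\le1 .
\]
For $a>0$ it is a Meixner process \cite{ST}. For $a=0$ we read
$\Phi(\sigma)=\sigma(1-\sigma)$, so that $\xi_t=\sqrt2B_t+t$ with $B$ a Brownian motion.
\end{enumerate}
Lebesgue measure on $(0,\infty)$ is invariant for $Z$; in (III) this is because
$\Phi(1)=0$. Let $Q_t\psi(y):=e^{-\gamma t}\E_y\psi(Z_t)$ be the killed semigroup on
$L^2(0,\infty)$.

We use the stationary particle system with birth and killing from \cite{EK}. At time
$0$, particles form a Poisson process on $(0,\infty)$ with intensity $dy$. Further
particles are born according to an independent Poisson process with intensity
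$\gamma\,dt\,dy$. Independently, each particle moves as $Z$ and dies at rate $\gamma$.
Its position is $+\infty$ before birth and from death on. The paths $\omega$ form a
Poisson process, whose intensity we denote by $\mu$. At every time the living particles
have intensity $dy$. So the system is stationary, and for $t_1<\dots<t_k$
\begin{equation}\label{eq:mu}
\mu(\omega_{t_1}<x_1,\dots,\omega_{t_k}<x_k)
=\big\langle\ind_{(0,x_1)},\,Q_{t_2-t_1}\ind_{(0,x_2)}\cdots
Q_{t_k-t_{k-1}}\ind_{(0,x_k)}\big\rangle .
\end{equation}

\section{Weak convergence to the tangent processes}\label{sec:tangent}

Fix a sequence in one of the regimes, and put
\[
Y_t:=F(\Theta_{t/r})/p .
\]
This is a reversible Markov process, uniformly distributed on $[0,1/p]$. Let
$Q^{(n)}_t\psi(y):=\E_y\psi(Y_t)$ for $y\le1/p$, and $Q_t^{(n)}\psi(y):=0$ otherwise.
For every $n$, these operators are self-adjoint contractions of $L^2(0,\infty)$.

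\begin{Thm}\label{thm:tangent}
For every $t>0$, $Q_t^{(n)}\to Q_t$ strongly in $L^2(0,\infty)$. Consequently, for all
$t_1,\dots,t_k\ge0$ and $x_1,\dots,x_k>0$,
\begin{equation}\label{eq:fdd}
p^{-1}\,\P(Y_{t_j}<x_j\text{ for some }j)\to\mu(\omega_{t_j}<x_j\text{ for some }j).
\end{equation}
\end{Thm}

We test the semigroup against $h_z$ with $z=z_\sigma$, where
\[
z_\sigma:=e^{-\sigma\theta},\ \sigma\ge1,\ \text{ in (I) and (II)};\qquad
z_\sigma^m:=\frac{\sin2\sigma\alpha}{\cos((1-2\sigma)\alpha)},\
0<\sigma\le\tfrac12,\ \text{ in (III)}.
\]
Let $z_*:=z_1$ in (I) and (II), and $z_*:=z_{1/2}$ in (III). In (III) we have
$z_\sigma^m\le z_*^m=\sin\alpha$. Write
\[
\phi_y:=F^{-1}(py),\qquad\bar h_z(y):=\frac{h_z(\phi_y)}{h_z(\theta)},\qquad
\ell:=\frac{m\lambda}{4\alpha}\ \text{ in (III)}.
\]

\begin{Lem}\label{lem:local}
Fix $t\ge0$ and $\sigma,\sigma'$, and let $z=z_\sigma$, $z'=z_{\sigma'}$. Then
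$g(z^2)=O(r)$. Uniformly for $y$ in a compact subset of $(0,\infty)$ we have
$-(\log\bar h_{z_*})'(y)\asymp1$, and the following statements hold.
\begin{enumerate}
\item[(I)] $\phi_y\sim\theta y^{1/3}$, and
\[
\bar h_z(y)\to\frac{\sigma^2+1}{\sigma^2+y^{2/3}},\qquad
\E_y\bar h_z(Y_t)\to e^{-\gamma t}\frac{\sigma^2+1}{(\sigma+t)^2+y^{2/3}} .
\]
\item[(II)] $\phi_y\asymp\theta$, and
\[
\E_y\bar h_z(Y_t)\sim e^{-t}\bar h_z(y),\qquad
\E_y(\bar h_z\bar h_{z'})(Y_t)\sim e^{-t}(\bar h_z\bar h_{z'})(y).
\]
Also $|(\log\bar h_z)'(y)|\le C/\sigma$ for large $n$, with $C$ independent of $\sigma$.
For $y\ge1$ we have $\limsup_n\bar h_{z_*}(y)\le y^{-c}$, with $c$ absolute.
\item[(III)] $\phi_y=\theta+\ell(\log y+o(1))$, where $\ell=o(\alpha)$, and
\[
\bar h_z(y)\to y^{-\sigma},\qquad\E_y\bar h_z(Y_t)\to y^{-\sigma}e^{-t\Phi(\sigma)}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Note that $d\phi_y/dy=p/f(\phi_y)$.

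(I) By Lemma~\ref{lem:g}(b) and \eqref{eq:scales},
$\theta(\log f)'(\theta x)=2/x+o(1)$ uniformly for bounded $x>0$. Hence
$f(\theta x)\sim x^2f(\theta)$ and $p\sim\theta f(\theta)/3$. So
$\phi_y\sim\theta y^{1/3}$ and $d\phi_y/dy\sim\theta y^{-2/3}/3$. For the same reasons,
\[
\theta\,g(e^{-\theta(s-ix)})\to\frac1{s-ix}+\frac\gamma2
\]
locally uniformly in $s>0$, $x\in\R$. Insert this into \eqref{eq:first} and
\eqref{eq:slopes}.

(II) Fix $A$, and let $0\le s\le A\phi$ with $\phi>0$ small in terms of $A$. For
$w=e^{-s+i\phi}$ we have $-\arg(1-w^m)\in[c_A,\pi/2]$. By Lemma~\ref{lem:g}(a),
\[
c_A/\lambda-C/\phi\le\Im g(w)\le C/\lambda+C/\phi .
\]
By Lemma~\ref{lem:g}(c), also $\Im g(w)\ge c_A/\phi$. A convex combination of the two
lower bounds gives
\begin{equation}\label{eq:Img}
\Im g(e^{-s+i\phi})\asymp1/\phi+1/\lambda,
\end{equation}
with constants depending only on $A$. In particular
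$(\log f)'(\phi)\asymp1/\phi+1/\lambda$ for small $\phi$. Integration yields
$F(\phi)/f(\phi)\asymp\min\{\phi,\lambda\}$, that is,
$(\log F)'(\phi)\asymp1/\phi+1/\lambda$. Thus $\phi_y\asymp\theta$. Now
\[
-y(\log\bar h_z)'(y)=\frac{2\Im g(ze^{i\phi_y})}{(\log F)'(\phi_y)}.
\]
For $z=z_*$ this is $\asymp1$ by \eqref{eq:Img}. For $y\ge1$ the constants are
absolute, since we may take $A=1$. For $z=z_\sigma$, Lemma~\ref{lem:g}(a) bounds the
numerator by $C\phi_y/(\lambda\sigma\theta)+C/(\sigma\theta)$, so the ratio is at most
$C/\sigma$.

Finally, if $|1-w|\asymp\theta$, then Lemma~\ref{lem:g}(b) and \eqref{eq:scales} give
$2g(w)=\kappa+O(1/\theta+1/\lambda)\sim r$. Since $t/r=o(\theta)$, the expressions
\eqref{eq:first} and \eqref{eq:second} at time $t/r$ tend to $e^{-t}$ and $e^{t}$,
respectively.

(III) We have $\ell/\alpha=1/r\to0$, and $\theta$ is bounded below. By \eqref{eq:logf},
$\ell(\log f)'(\theta+\ell x)\to1$ locally uniformly in $x$, and $\ell(\log f)'\ge1/2$
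on $[\theta/2,\theta]$. On $[0,\theta/2]$, monotonicity gives
$f\le f(\theta)e^{-\theta/(4\ell)}$. By dominated convergence,
$F(\theta+\ell x)\sim\ell f(\theta)e^x$. This gives the formula for $\phi_y$, and
$d\phi_y/dy\sim\ell/y$.

The choice of $z$ is such that $w_0:=z^me^{im\theta}$ satisfies
\[
1-w_0=\frac{\cos\alpha}{\cos((1-2\sigma)\alpha)}\,e^{-2i\sigma\alpha}.
\]
Let $w=z^me^{-mv+im\phi_y}$ with $0\le v\le t/r$. Then $|w|\le\sin\alpha$ stays away
from $1$. As $z^m=O(\alpha)$ and $\cos m\phi_y=\sin\alpha+o(\alpha)$, we have
$w-w_0=o(\alpha)$ and $|1-w|^2-|1-w_0|^2=o(\alpha^2)$. So Lemma~\ref{lem:g}(a) gives
\[
2\Im g(ze^{i\phi_y})\sim\sigma/\ell,\qquad
2\Re g(ze^{-v+i\phi_y})\sim r\,\Phi(\sigma),\qquad g(z^2)=O(\alpha^2/\lambda).
\]
Apply \eqref{eq:first} and \eqref{eq:slopes} once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangent}]
Both marginals of $\nu_n(dy,dy'):=\ind_{\{y\le1/p\}}dy\,\P_y(Y_t\in dy')$ are dominated
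by Lebesgue measure. Let $\nu=dy\,\nu_y(dy')$ be a vague limit on $(0,\infty)^2$ along a
subsequence. By Lemma~\ref{lem:local} and the Arzel\`a--Ascoli theorem, we may assume
that $\bar h_{z_\sigma}$ converges locally uniformly to some $\bar h^\sigma$, for every
rational $\sigma$.

Let $z=z_\sigma$, with $\sigma=1$ in (II). We claim that for $\psi\in C_c(0,\infty)$
\begin{equation}\label{eq:UI}
\iint\psi(y)\bar h_z(y')\,d\nu_n\to\iint\psi(y)\bar h^\sigma(y')\,d\nu .
\end{equation}
We must control the contribution of $y'\notin[\delta,M]$. By \eqref{eq:second} and
Lemma~\ref{lem:local}, $\E_y\bar h_z(Y_t)^2$ is bounded on the support of $\psi$. By the
Cauchy--Schwarz inequality, $\{y'<\delta\}$ therefore contributes $O(\sqrt\delta)$.
The set $\{\phi_{y'}>\pi/m\}$ is empty if $m=1$. If $m=2$, it contributes
$O(r^{-1/2})$, by the Cauchy--Schwarz inequality and \eqref{eq:moments}. By the
monotonicity of $h_z$, the rest of $\{y'>M\}$ contributes $O(\bar h_z(M))$. Since
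$\bar h^\sigma(M)\to0$ as $M\to\infty$, \eqref{eq:UI} follows.

We now show that $\nu_y=e^{-\gamma t}\P_y(Z_t\in\cdot)$ for almost every $y$. In (I),
\eqref{eq:UI} gives
\[
\int\frac{\nu_y(dy')}{\sigma^2+y'^{2/3}}=\frac{e^{-\gamma t}}{(\sigma+t)^2+y^{2/3}}
=e^{-\gamma t}\,\E_y\frac1{\sigma^2+Z_t^{2/3}} .
\]
The second equality holds because $(\sigma,x)\mapsto(\sigma^2+|x|^2)^{-1}$ is bounded and
harmonic on the half-space $\{\sigma\ge1\}$ of $\R^4$, and the Cauchy density is the
Poisson kernel. We conclude by uniqueness of Stieltjes transforms. In (III),
\eqref{eq:UI} gives $\int y'^{-\sigma}\nu_y(dy')=\E_yZ_t^{-\sigma}$ for rational
$\sigma\in(0,1/2]$, and we conclude by uniqueness of Mellin transforms. In (II),
Lemma~\ref{lem:local} gives
\[
\E_y\Big(\frac{\bar h_{z_1}(Y_t)}{\bar h_{z_1}(y)}
-\frac{\bar h_{z_\sigma}(Y_t)}{\bar h_{z_\sigma}(y)}\Big)^2\to e^{-t}-2e^{-t}+e^{-t}=0 .
\]
Hence $\bar h^1(y')/\bar h^1(y)=\bar h^\sigma(y')/\bar h^\sigma(y)$ holds $\nu$-almost
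everywhere. As $\sigma\to\infty$ we have $\bar h^\sigma\to1$ pointwise, while $\bar h^1$
is strictly decreasing. So $\nu$ is carried by the diagonal, and \eqref{eq:UI} gives
$\nu_y=e^{-t}\delta_y$.

Thus $Q_t^{(n)}\to Q_t$ weakly for all $t>0$. In particular $Q_t$ is self-adjoint, and
\[
\|Q_t^{(n)}\psi\|^2=\langle\psi,Q_{2t}^{(n)}\psi\rangle
\to\langle\psi,Q_{2t}\psi\rangle=\|Q_t\psi\|^2 .
\]
So the convergence is strong. Now \eqref{eq:fdd} follows from \eqref{eq:mu}, the Markov
property and inclusion--exclusion.
\end{proof}

The next two lemmas control $Y$ over short and long times.

\begin{Lem}\label{lem:increment}
Let $0<\delta<M$ and $\chi(y):=\min\{\max\{y,\delta\},M\}$. Then
\[
\E_y(\chi(Y_t)-\chi(y))^2\le Ct\qquad\text{for all }t\ge0\text{ and }y\in[0,1/p].
\]
\end{Lem}

\begin{proof}
We may assume $t\le1$. Let $z=z_*$ and $h:=h_z/h_z(\theta)$. By Lemma~\ref{lem:local} and
the monotonicity of $h$, there is a function $J$ such that
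$\chi(y)=J(\log h(\phi_y))$ whenever $\phi_y\le\pi/m$. Uniformly in $n$, this $J$ is
Lipschitz, and is constant on each side of a bounded interval. In particular
$|J(\log u)-J(\log u')|\le C|u/u'-1|$. Fix $\phi\in[0,\pi]$ and put
$\rho(s):=\log P_sh(\phi)$. By \eqref{eq:second}, for $s\le1/r$,
\begin{equation}\label{eq:variance}
\E_\phi\big(J(\log h(\Theta_s))-J(\rho(s))\big)^2\le C\big(e^{2sg(z^2)}-1\big)\le Crs .
\end{equation}

Next we claim that
\[
S:=\frac{z^m|\cos m\theta|}{1-q^m}+\sum_{j\ge1,\,j\ne m}\frac{z^j}{1-q^j}=O(r).
\]
In (I) and (II), $S\le g(z)=O(r)$ by Lemma~\ref{lem:g}(b). In (III) we have
$z^m=\cos m\theta=\sin\alpha$. Moreover $1-q^j\ge\lambda$ for all $j$, and $1-q^j\ge1$ if
$m$ does not divide $j$. So $S=O(1+\alpha^2/\lambda)$, as claimed. From the expansion
\[
\log h_{ze^{-s}}(\phi)=2\sum_{j\ge1}\frac{z^je^{-js}\cos j\phi}{j(1-q^j)}
\]
we get $|\log h_z(\theta)|\le2S$. We also get
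$|(\partial_s+m)\log h_{ze^{-s}}(\phi)|\le2S$, because the term $j=m$ cancels. Hence
$|\rho'|\le m|\rho|+Cr$. As $J$ varies only on a bounded interval,
$|J(\rho(s))-J(\rho(0))|\le Crs$. Together with \eqref{eq:variance}, this gives
\[
\E_\phi\big(J(\log h(\Theta_s))-J(\log h(\phi))\big)^2\le Crs,\qquad s\le1/r .
\]

For $m=1$ the proof is complete. For $m=2$ we have $\phi_M<\pi/3$, so for all $y$
\[
M-\chi(y)=\big(M-J(\log h(\phi_y))\big)\min\{1,(2\cos\phi_y)_+\}.
\]
Both factors are bounded, and \eqref{eq:moments} controls the increments of the second.
\end{proof}

\begin{Lem}\label{lem:decay}
For every $L>0$ there is $C_L$ such that
\[
\P(Y_0\le2,\,Y_t\le2)\le C_L\,p\,(1+t)^{-2},\qquad0\le t\le rL .
\]
Moreover $p=O(r^{-2})$.
\end{Lem}

\begin{proof}
Let $h=h_{z_*}$ and $b(s):=\P(\Theta_0\le\phi_2,\Theta_s\le\phi_2)$. By the spectral
decomposition, $b$ is nonincreasing and $b\ge(2p)^2$. So the second assertion follows
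from the first with $t=r$. Apply $1\le(u+1/u)/2$ with $u=h(\Theta_s)/h(\Theta_0)$.
By reversibility and \eqref{eq:first},
\[
b(s)\le\int_0^{\phi_2}\frac{P_sh}{h}\,f\,d\phi\le2p\sup_{\phi\le\phi_2}e^{-I(s,\phi)},
\qquad I(s,\phi):=2\int_0^s\Re g(z_*e^{-v+i\phi})\,dv .
\]
As $b$ is nonincreasing, it suffices to find a constant $s_0\in(0,1]$ such that
\begin{equation}\label{eq:I}
I(s,\phi)\ge2\log(1+rs)-C\qquad\text{for }s\le s_0,\ \phi\le\phi_2 .
\end{equation}

In (I) and (II), $w_v:=z_*e^{-v+i\phi}$ satisfies $|1-w_v|\asymp\theta+v$. For
$v\le1/10$, Lemma~\ref{lem:g}(b) gives
\[
\Re g(w_v)\ge\Re\frac1{1-w_v}
+\frac1{m\lambda}\Big(\log\frac1{\lambda+\theta+v}-C_0\Big).
\]
Choose $s_0\le1/10$ with $\log(1/(3s_0))\ge2C_0$, and let $v\le s_0$. The second term is
nonnegative if $\lambda\le s_0$, and is at least $-C$ otherwise. The first term is
nonnegative, and its integral over $[0,s]$ is
\[
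s+\log\frac{|1-w_s|}{|1-w_0|}\ge\log(1+s/\theta)-C .
\]
This proves \eqref{eq:I} in (I). In (II), $\lambda\to0$, and the second term is at least
$cr$ for $v\le\sqrt\lambda$. Since $r\ge1/\lambda$, we get
$I(s,\phi)\ge c\min\{rs,\sqrt r\}$, which implies \eqref{eq:I}.

In (III), $\cos m\phi\ge\frac34\sin\alpha$ for $\phi\le\phi_2$. Hence
\[
|1-z_*^me^{-mv+im\phi}|^2\le1-\tfrac12e^{-mv}\sin^2\alpha .
\]
By Lemma~\ref{lem:g}(a), $I(s,\phi)\ge crs$ for $s\le1$, which again implies
\eqref{eq:I}.
\end{proof}

\section{Asymptotic excursion probability}\label{sec:excursion}

We begin with the Pickands constants. For the particle system of Section~\ref{sec:Z}
put
\[
H_x(T):=\mu\Big(\inf_{t\in[0,T]}\omega_t<x\Big),\qquad H(T):=H_1(T).
\]

\begin{Prop}\label{prop:H}
The function $H$ is finite, $H(0)=H(0+)=1$, and $H_x\le xH$ for $x\ge1$. For $s>0$,
\begin{equation}\label{eq:Laplace}
s^2\int_0^\infty e^{-sT}H(T)\,dT=
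\begin{cases}
\cC(s+\gamma)&\text{in (I)},\\
s+1&\text{in (II)},\\
\displaystyle\exp\Big\{\frac1\pi\int_\R\log\Big(s+\Phi\Big(\frac{1+iv}2\Big)\Big)
\frac{dv}{1+v^2}\Big\}&\text{in (III)}.
\end{cases}
\end{equation}
The limit $\cH:=\lim_{T\to\infty}H(T)/T$ exists. In the three regimes it equals,
respectively,
\[
\cC(\gamma),\qquad1,\qquad\cM(a)/(2a^2),
\]
where the last expression is read as $1$ if $a=0$. Finally, $\cC$ is positive and
continuous on $[0,\infty)$, and $\cC(s)\sim s$ as $s\to\infty$.
\end{Prop}

\begin{proof}
Let $W_x(T):=\int_0^\infty\P_y(\inf_{[0,T]}Z<x)\,dy$ and $W:=W_1$. Let $\zeta$ be
exponential with rate $\gamma$, with $\zeta=\infty$ if $\gamma=0$. Separating initial
particles from those born later, we get
\[
H_x(T)=\E W_x(T\wedge\zeta)+\gamma\int_0^T\E W_x(t\wedge\zeta)\,dt .
\]
So the left-hand side of \eqref{eq:Laplace} equals
$(s+\gamma)^2\int_0^\infty e^{-(s+\gamma)T}W(T)\,dT$. By scaling,
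$W_x(T)=xW(x^{-1/3}T)$ in (I), and $W_x=xW$ otherwise. Thus $H_x\le xH$ for $x\ge1$. Once
$W$ is known to be finite, dominated convergence gives $W(0+)=W(0)=1$, and the same
follows for $H$. In (II), $W\equiv1$.

In (I), $\frac{4\pi}3W(T)$ is the mean volume of the Cauchy sausage of radius $1$ up to
time $T$, and $s^2\int_0^\infty e^{-sT}W(T)\,dT=\cC(s)$. This mean volume is finite, and
is asymptotic to $T$ times the capacity of the ball as $T\to\infty$ \cite{Getoor}. The
Green kernel is $(2\pi^2|x|^2)^{-1}$. By M.~Riesz's formula \cite{Landkof}, the
equilibrium measure of the ball is a multiple of $(1-|x|^2)^{-1/2}dx$. The multiple is
$1$, because the potential of this measure at the origin is
$\frac2\pi\int_0^1(1-u^2)^{-1/2}du=1$. Hence the capacity is
\[
4\pi\int_0^1\frac{u^2\,du}{\sqrt{1-u^2}}=\pi^2,
\]
and $W(T)/T\to3\pi/4$. This gives the continuity of $\cC$ at $0$, while $W(0+)=1$ gives
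$\cC(s)\sim s$.

In (III), $W(T)=\E\exp(-\inf_{[0,T]}\xi)$. By Spitzer's identity
\cite[Theorem VI.5]{Bertoin}, the variable $-\inf\xi$, taken up to an independent
exponential time of rate $s$, is infinitely divisible on $[0,\infty)$. It has no drift,
and its L\'evy measure is $\int_0^\infty t^{-1}e^{-st}\P(-\xi_t\in\cdot)\,dt$ restricted to
$(0,\infty)$. Therefore
\[
s\int_0^\infty e^{-sT}W(T)\,dT
=\exp\Big\{\int_0^\infty e^{-st}\,\E(e^{-\xi_t}-1)_+\,\frac{dt}t\Big\}.
\]
We have $\E e^{-\xi_t}=1$ and
$\min\{1,e^{-x}\}=\frac1\pi\int_\R e^{-(1+iv)x/2}(1+v^2)^{-1}dv$. So
\[
\E(e^{-\xi_t}-1)_+=\frac1\pi\int_\R\big(1-e^{-t\Psi(v)}\big)\frac{dv}{1+v^2},\qquad
\Psi(v):=\Phi\Big(\frac{1+iv}2\Big)=\frac1{2a^2}\log\frac{\cosh av}{\cos a}.
\]
Frullani's integral now gives \eqref{eq:Laplace}, and with it the finiteness of $W$. For
$a=0$ we have $\Psi(v)=(1+v^2)/4$, and $\int_\R\log\Psi(v)\,(1+v^2)^{-1}dv=0$.

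In every regime $H$ is nondecreasing, and it is subadditive by stationarity. So $\cH$
exists, and it is the limit of \eqref{eq:Laplace} as $s\downarrow0$.
\end{proof}

The following two theorems are the main results of this section. By
Lemma~\ref{lem:regimes}, the first accounts for every sequence with $p\to0$.

\begin{Thm}\label{thm:excursion}
In each of the three regimes,
\[
\sup_{L\ge0}\Big|\frac{\Lambda(L)}{p\,H(rL)}-1\Big|\to0 .
\]
\end{Thm}

\begin{Thm}\label{thm:formula}
Let $R$ be as in \eqref{eq:main}. For every $\varepsilon>0$ there are $p_0,T_0>0$ such
that
\[
\Big|\frac{\Lambda(L)}{LpR}-1\Big|<\varepsilon\qquad
\text{whenever }q\in(-1,1),\ p<p_0\text{ and }L>T_0/R .
\]
Moreover $R\to\infty$ and $pR\to0$ as $p\to0$, uniformly in $q$.
\end{Thm}

We need three lemmas, one for each time scale. Fix a sequence in one of the regimes, and
let $A(T):=\{\inf_{[0,T]}Y<1\}$. Thus $\P(A(rL))=1-e^{-\Lambda(L)}$.

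\begin{Lem}\label{lem:short}
For every $T\ge0$, $\P(A(T))/p\to H(T)$.
\end{Lem}

\begin{proof}
Let $\Gamma_k:=\{jT2^{-k}:0\le j\le2^k\}$. Apply \eqref{eq:fdd} to $\Gamma_k$ and let
$k\to\infty$. By right-continuity of the paths, $\liminf\P(A(T))/p\ge H(T)$.

For the upper bound let $x>1$. By Lemma~\ref{lem:increment} with $\delta=1$ and $M=x$,
\begin{equation}\label{eq:stay}
\P_y(Y_t\ge x)\le C_xt\qquad\text{for all }y\le1 .
\end{equation}
Apply the strong Markov property when $Y$ first enters $[0,1)$, and consider the next
point of $\Gamma_k$. This gives
\[
(1-C_xT2^{-k})\,\P(A(T))\le\P(Y_t<x\text{ for some }t\in\Gamma_k).
\]
By \eqref{eq:fdd}, the right-hand side is at most $p(H_x(T)+o(1))\le p(xH(T)+o(1))$. Let
$k\to\infty$ and then $x\downarrow1$.
\end{proof}

\begin{Lem}\label{lem:double}
For every fixed $L>0$, $\liminf\P(A(rL))/(prL)\ge\cH$.
\end{Lem}

\begin{proof}
Let $t_0:=1/(2C_2)$, with $C_2$ from \eqref{eq:stay}. By the strong Markov property,
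\[
u(y):=\P_y(A(t_0))\le2\,\P_y(Y_{t_0}\le2).
\]
Let $D_i$ be the event that $Y$ enters $[0,1)$ during $[it_0,(i+1)t_0]$. Suppose that
$k\ge1$ and $(k+1)t_0\le rL$. The Markov property, reversibility and
Lemma~\ref{lem:decay} give
\[
\P(D_i\cap D_{i+k})=\E\big[u(Y_0)u(Y_{(k-1)t_0})\big]
\le4\,\P(Y_0\le2,\,Y_{(k+1)t_0}\le2)\le C_Lp\,k^{-2}.
\]
Let $T=Nt_0$ with $N\in\mathbb N$. Consider the $\lfloor rL/T\rfloor$ consecutive blocks
of length $T$ in $[0,rL]$. For each $k$, at most $\min\{k,N\}$ indices $i$ satisfy
$0\le i<N\le i+k$. So Bonferroni's inequality and stationarity give
\[
\P(A(rL))\ge\Big\lfloor\frac{rL}T\Big\rfloor
\Big(\P(A(T))-C_Lp\sum_{k\ge1}\frac{\min\{k,N\}}{k^2}\Big).
\]
By Lemma~\ref{lem:short}, the lower limit in question is at least
$(H(T)-C_L(2+\log N))/T$. Let $N\to\infty$.
\end{proof}

The last lemma adapts an argument that Aldous and Brown \cite{AB} gave for finite
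reversible chains. It is uniform in $q$ because the spectral gap of $X$ is $1$ for every
$q$.

\begin{Lem}\label{lem:spectral}
The ratio $\Lambda(L)/L$ is nonincreasing in $L>0$. If its limit $\beta$ as $L\to\infty$
is at most $1/2$, then $\Lambda(L)\le\beta(L+2)$ for all $L>0$.
\end{Lem}

\begin{proof}
Let $P_t^\circ\psi(\phi):=\E_\phi[\psi(\Theta_t);\ \inf_{[0,t]}\Theta\ge\theta]$. These
operators form a self-adjoint contraction semigroup on $L^2(f\,d\phi)$. They are compact,
because their kernels are dominated by the bounded kernels of $P_t$. Hence there are
orthonormal eigenfunctions $e_j$ with
\[
e^{-\Lambda(L)}=\langle1,P_L^\circ1\rangle
=\sum_{j\ge0}\langle1,e_j\rangle^2e^{-\beta_jL},\qquad\beta_0\le\beta_1\le\cdots .
\]
The weights have sum at most $1$, so H\"older's inequality shows that $\Lambda(L)/L$ is
nonincreasing. Since $P_t^\circ$ preserves positivity, we may take $e_0\ge0$. Then
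$\varpi:=\langle1,e_0\rangle^2>0$ and $\beta=\beta_0$. Moreover
\[
e^{-\beta t}=\langle e_0,P_t^\circ e_0\rangle\le\langle e_0,P_te_0\rangle
\le\varpi+e^{-t}(1-\varpi).
\]
Letting $t\downarrow0$ gives $1-\varpi\le\beta$. So
$\Lambda(L)\le\beta L-\log(1-\beta)\le\beta(L+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excursion}]
By Lemma~\ref{lem:short}, $\Lambda(T/r)/p\to H(T)$ for each $T\ge0$. By
Lemma~\ref{lem:spectral}, $H(T)/T$ is therefore nonincreasing. As $H$ is nondecreasing
and $H(0+)=H(0)$, it is continuous on $[0,\infty)$. By monotonicity, the convergence is
locally uniform in $T$. Since $H\ge1$, this settles the range $L\le T/r$ for any fixed
$T$.

By Lemma~\ref{lem:decay}, $\beta\le r\Lambda(1/r)=O(rp)\to0$. For fixed $L$,
Lemmas~\ref{lem:spectral} and~\ref{lem:double} give
\[
\beta(L+2)\ge\Lambda(L)\ge\P(A(rL))\ge prL(\cH-o(1)).
\]
Letting $L\to\infty$, we get $\liminf\beta/(pr)\ge\cH$. So, uniformly in $L\ge T/r$,
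\[
\cH-o(1)\le\frac\beta{pr}\le\frac{\Lambda(L)}{prL}\le\frac{\Lambda(T/r)}{pT}
=\frac{H(T)}T+o(1).
\]
In the same range, $\cH\le H(rL)/(rL)\le H(T)/T$. As $H(T)/T\to\cH>0$, the theorem
follows on letting $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Lemma~\ref{lem:regimes}, $\alpha>0$ for all sufficiently small $p$, uniformly in $q$.
So $R$ is well defined. In view of Lemmas~\ref{lem:regimes} and~\ref{lem:decay} and
Theorem~\ref{thm:excursion}, it suffices to show that $R\sim r\cH$ in each regime.
Dominated convergence in \eqref{eq:M} shows that $\cM(a)/(2a^2)$ extends continuously to
$[0,\pi/2)$, with value $1$ at $0$. It also shows that $\cM(a)\sim\log(1/\cos a)$ as
$a\uparrow\pi/2$. In particular $K\sim\kappa$ whenever $\theta\to0$ and $\lambda\to0$.

In (I) it follows that $\theta K\to\gamma$. Indeed, along subsequences with
$\inf\lambda>0$, both $K$ and $\kappa$ are bounded. Hence $R\sim r\,\cC(\gamma)$. In (II),
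$K\sim\kappa=r$. In (III), $K=r\cM(\alpha)/(2\alpha^2)\sim r\cH$. In the last two cases
$\theta K\to\infty$, so $R\sim K$ by Proposition~\ref{prop:H}.
\end{proof}

\begin{Cor}\label{cor:fixed}
Fix $q\in(-1,1)$. If $\epsilon\downarrow0$ and $L/\epsilon\to\infty$, then
\[
-\log\P\Big(\inf_{t\in[0,L]}X_t\ge b_q^-+\frac{\epsilon^2}{\sqrt{1-q}}\Big)
\sim\frac{(q)_\infty^3}2\,L\epsilon^2 .
\]
In particular $H_{\rm W}=\pi/2$. As $L\to\infty$, the variable
$L\sqrt{1-q}\,(\inf_{[0,L]}X-b_q^-)$ converges in law to the exponential distribution
with rate $(q)_\infty^3/2$.
\end{Cor}

\begin{proof}
Here $\epsilon=2\sin(\theta/2)\sim\theta$. Since
$f(\phi)\sim\frac2\pi(q)_\infty^3\phi^2$ as $\phi\to0$, we have
$p\sim\frac2{3\pi}(q)_\infty^3\epsilon^3$. Also $R\sim3\pi/(4\epsilon)$. Apply
Theorem~\ref{thm:formula}. For the last assertion take $\epsilon^2=x/L$.
\end{proof}

\begin{Rem}
Let $q\ge0$, and write the level as $-u$, so that $u=2\sin\alpha/\sqrt\lambda$. If
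$u\to\infty$ and $(1-q)u^2\to0$, we are in (III) with $a=0$. Then $R\sim r\sim u^2$, so
$\P(\inf_{[0,L]}X<-u)\sim Lu^2\,\P(X_0<-u)$ for fixed $L$, exactly as in
\eqref{eq:Pickands}.
\end{Rem}

\section{Minimum process}\label{sec:min}

\subsection{The limit minimum processes}
Let $\eta(t)$ be the position at time $t$ of the lowest particle in the system of
Section~\ref{sec:Z}. Then
\begin{equation}\label{eq:eta}
\P(\eta(t_j)\ge x_j\text{ for all }j)
=\exp\{-\mu(\omega_{t_j}<x_j\text{ for some }j)\}.
\end{equation}
Almost surely some particle is alive and bounded throughout $[0,T]$. Only finitely many
particles go below a given level $x$ during $[0,T]$, since $H_x(T)<\infty$. So $\eta$ is
locally a minimum of finitely many paths, and is finite and c\`adl\`ag. It is stationary
with standard exponential marginals. Hence it has no fixed discontinuities, and it
extends to a stationary process on $\R$.

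In (I), $\eta^{1/3}$ is the distance from the origin to the nearest point of a Poisson
cloud of Cauchy particles in $\R^3$. When $\gamma=0$, $\eta^{2/3}$ is the limit process of
\cite{Wang}. In (II) and (III), $\eta$ is min-stable, and $-\log\eta$ is a
L\'evy--Brown--Resnick process in the sense of \cite{EK}. For $a=0$ it is the process of
\cite{BR}, up to a linear change of time.

\subsection{A Brown--Resnick-type limit theorem}
Let $q=q_n$ and $p=1/n$, and let $\Theta^1,\dots,\Theta^n$ be independent copies of
$\Theta$. The minimum of the corresponding copies of $X$, with standardized marginals,
is
\[
\eta_n(t):=\min_{i\le n}Y^i_t,\qquad Y_t^i:=nF(\Theta^i_{t/r}).
\]

\begin{Thm}\label{thm:BR}
In each of the three regimes, $\eta_n\Rightarrow\eta$ in $D(\R)$ with the $J_1$ topology.
Every sequence $(q_n)$ in $(-1,1)$ has a subsequence to which this applies.
\end{Thm}

\begin{proof}
The second assertion is Lemma~\ref{lem:regimes}. The finite-dimensional distributions
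converge by \eqref{eq:fdd}, \eqref{eq:eta} and independence. By stationarity, it remains
to prove convergence in $D([0,T])$ for each $T$.

Let $\chi$ be as in Lemma~\ref{lem:increment}, and put
$\Delta_i(s,t):=(\chi(Y_t^i)-\chi(Y_s^i))^2$. This vanishes unless $Y_s^i\le M$ or
$Y_t^i\le M$. Let $s\le t\le u$. By reversibility, the Markov property and
Lemma~\ref{lem:increment},
\begin{gather*}
\E\Delta_i(s,t)\le2\,\E[\Delta_i(s,t);\,Y_s^i\le M]\le C(t-s)/n,\\
\E[\Delta_i(s,t)\Delta_i(t,u)]\le C(t-s)(u-t)/n .
\end{gather*}
Since $(\chi(\eta_n(t))-\chi(\eta_n(s)))^2\le\sum_i\Delta_i(s,t)$, independence gives
\[
\E\Big[\big(\chi(\eta_n(t))-\chi(\eta_n(s))\big)^2
\big(\chi(\eta_n(u))-\chi(\eta_n(t))\big)^2\Big]\le C(u-s)^2 .
\]
This moment bound, the convergence of finite-dimensional distributions and the absence
of fixed discontinuities are the hypotheses of \cite[Theorem 13.5]{Bill}. So
$\chi(\eta_n)\Rightarrow\chi(\eta)$ in $D([0,T])$.

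In particular
$\limsup_n\P(\sup_{[0,T]}\eta_n\ge M)\le\P(\sup_{[0,T]}\eta\ge M)$, which tends to $0$ as
$M\to\infty$. On the event $\sup_{[0,T]}\eta_n<M$ we have $|\chi(\eta_n)-\eta_n|\le\delta$
throughout $[0,T]$. Letting $\delta\downarrow0$ and $M\to\infty$ removes the truncation
\cite[Theorem 3.2]{Bill}.
\end{proof}

For fixed $q$ we are in (I) with $\gamma=0$. Since $\phi_y\sim\theta y^{1/3}$,
Theorem~\ref{thm:BR} then reduces to \cite[Theorem 5.2]{Wang}.

\subsection{The phase transition}

\begin{Cor}\label{cor:phase}
Let $d_n:=m^2(1-|q_n|)\log n$.
\begin{enumerate}
\item[(a)] If $d_n\to d<\pi^2/2$, the sequence is in regime \textup{(III)} with
$a=\sqrt{d/2}$. The limit of $\eta_n$ is min-stable. It is driven by a Meixner process if
$d>0$, and by Brownian motion if $d=0$.
\item[(b)] If $\liminf d_n>\pi^2/2$, the sequence is in regime \textup{(I)} with
$\gamma=0$. The limit of $\eta_n$ is the same as for fixed $q$.
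\end{enumerate}
\end{Cor}

\begin{proof}
By Lemma~\ref{lem:regimes}, it suffices to prove three statements: in (III),
$d_n\to2a^2$; in (II), and in (I) with $\gamma>0$, $d_n\to\pi^2/2$; and in (I) with
$\gamma=0$, $\liminf d_n\ge\pi^2/2$.

If $\lambda\to0$, then \eqref{eq:mode} and integration of \eqref{eq:logf} give, for
$0<\phi\le\pi/(2m)$,
\begin{equation}\label{eq:size}
-m^2\lambda\log f(\phi)=2(\pi/2-m\phi)^2+O\big(\lambda\log(1/(\lambda\phi))\big).
\end{equation}
In the cases covered by the first two statements, $\lambda\to0$ and
$\theta\ge\lambda^2$. By the proof of Lemma~\ref{lem:local}, $p/f(\theta)$ is of order
$\ell$ or $\min\{\theta,\lambda\}$, so its logarithm is $O(\log(1/\lambda))$. Thus
\eqref{eq:size} gives $d_n=2\alpha^2+o(1)$, as required.

For the third statement we may assume $\lambda\to0$, since $d_n\to\infty$ along
subsequences with $\inf\lambda>0$. For any fixed small $\phi>0$ we eventually have
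$p\le\phi f(\phi)$. So $\liminf d_n\ge2(\pi/2-2\phi)^2$ by \eqref{eq:size}. Let
$\phi\downarrow0$.
\end{proof}

\begin{Rem}
All the limits $\eta$ are time-reversible, being limits of reversible processes. In (III)
this agrees with the reversal formula $\nu_-(-dx)=e^x\nu_+(dx)$ for L\'evy measures in
\cite{EK}, because the L\'evy measure $\nu_+$ of $-\xi$ is $e^{-x/2}$ times a symmetric
measure. The arXiv version of \cite{EK} infers from that formula that reversibility forces
$\nu_+=0$. That inference overlooks measures of this form, and we do not use it.
\end{Rem}

\end{document}
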